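# The Exact Border of Decidability for Temporal Logics on Words with Multiple Data Values

Claude

*Autonomous unpublished manuscript*

**Abstract**

Kara, Schwentick and Zeume proved that Basic Data LTL stays decidable on finite words when a restricted Until operator is added, and asked for the exact border of undecidability. This paper determines that border, on finite and on infinite words. It treats the extension of Basic Data LTL by any finite subformula-closed set of formulas of one-register freeze LTL with past. The extension is undecidable if the set admits arbitrarily large copies of one pattern, called a relay, and Ackermann-complete otherwise. For sets without inner freeze quantifiers it is decidable which case applies. For Until operators the border is given by an explicit propositional test.

## 1 Introduction

Words whose positions carry values from an infinite domain model XML documents and executions of systems with unboundedly many processes. Logics for such words lose decidability easily. LTL with one freeze register, $\mathrm{LTL}_1^\downarrow$, is undecidable once it has past operators or is read over infinite words [11]. Two-variable logic is decidable [3], but it has no Until.

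Kara, Schwentick and Zeume [15] explored the ground between these logics, for words with several values per position. Their Basic Data LTL (BD-LTL) can follow the occurrences of one value in both directions. Their main theorem states that an extension, XD-LTL, is decidable on finite words. XD-LTL has an operator $\rho\,\mathrm U_{@a}\tau$ that also inspects positions where the frozen value does not occur. The target $\tau$ is limited to one inequality test, and $\rho$ must satisfy an implication condition. Equality tests in targets lead to undecidability. The authors asked which $\rho$ and $\tau$ can be allowed and, more generally, where undecidability begins.

**Contribution**

Our main result (Theorem 1) classifies the extensions of BD-LTL by arbitrary finite subformula-closed sets of $\mathrm{LTL}_1^\downarrow$ formulas. A single obstruction accounts for all undecidable cases, and all other cases are Ackermann-complete. The proof works for every class automaton, and it covers both finite and infinite words.

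For the operators of [15] the answer is explicit (Theorem 6). Targets may contain any number of inequality tests, whereas the implication condition cannot be dropped. Even operators from the undecidable side may be used if the sets of positions at which they stop are nested (Theorem 7). In particular, one unrestricted $\mathrm U_{@a}$-subformula is harmless.

Section 2 defines the logics and relays, and Section 3 translates formulas into automata. Section 4 proves the classification. Section 5 applies the method to concrete operators, and Section 6 lists what remains open.

**Related work**

BD-LTL is studied further in [14], and fragments and relatives of it in [9, 10]. Class automata are due to Bojańczyk and Lasota [4]. Decidable subclasses were given in [1] and by Wu [20]. Wu reduces to counter systems with nested zero tests, a method that was used for data logics in [2].

The closest result is by Guha, Manuel and Rishal [12]. They consider two-variable logic on finite data words with guarded predicates recognized by a monoid, and they single out the linear bands as decidable. We classify individual automata rather than monoids, and linear bands reappear as a special case (Proposition 2).

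The representation of classes by tokens, also on infinite words, goes back to [3]. Repeated reachability with one zero test is treated in [5]. The combination of flows with cost functions in Section 4.4 is taken from Colcombet, Fijalkow and Ohlmann [7].

## 2 Definitions

Every definition and result has two versions, one for finite words and one for $\omega$-words.

### 2.1 Attributed words

An *attributed word* over finite sets $\mathcal P$ of propositions and $\mathcal V$ of attributes has positions $1,2,\dots$. Each position carries a subset of $\mathcal P$ and a partial map from $\mathcal V$ to an infinite set $\mathcal D$ of values. We only consider words that leave infinitely many values unused. This does not affect satisfiability.

The *letter* of a position consists of its propositions and the set of attributes defined there. *Cut* $t$ is the place directly after position $t$, and cut $0$ precedes the word.

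### 2.2 Extensions of Basic Data LTL

The *position formulas* $\varphi$ and *value formulas* $\psi$ of $\mathrm{LTL}_1^\downarrow$ are

$$\varphi ::= p\mid \mathrm{has}_a\mid\neg\varphi\mid\varphi\vee\varphi\mid\varphi\,\mathrm U^+\varphi\mid\varphi\,\mathrm S^+\varphi\mid \mathrm C^\delta_{@a}\psi,$$
$$\psi ::= \varphi\mid @a\mid\neg\psi\mid\psi\vee\psi\mid\psi\,\mathrm U^+\psi\mid\psi\,\mathrm S^+\psi .$$

Here $\mathrm U^+$ and $\mathrm S^+$ are the strict Until and Since, and $\mathrm{has}_a$ says that attribute $a$ is defined. Value formulas are evaluated at a position and a value $d$, and $@a$ says that $a$ has value $d$. For $\delta\in\mathbb Z$, the formula $\mathrm C^\delta_{@a}\psi$ holds at $i$ if $a$ has a value $d$ at $i$, position $i+\delta$ exists, and $\psi$ holds at $i+\delta$ for $d$. We omit the *shift* $\delta$ if it is $0$. A word satisfies $\varphi$ if its first position does.

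The operators $\mathrm X,\mathrm Y,\mathrm U,\mathrm S$ are the usual abbreviations, and $\overline{@a}$ stands for $\mathrm{has}_a\wedge\neg @a$. With $\mathit{here}=\bigvee_{a\in\mathcal V}@a$, the *class operators* are

$$\mathrm X^=\psi=\neg\mathit{here}\ \mathrm U^+(\mathit{here}\wedge\psi),\qquad \psi\,\mathrm U^=\psi'=(\mathit{here}\to\psi)\,\mathrm U\,(\mathit{here}\wedge\psi')$$

and their past counterparts. BD-LTL results from replacing $\mathrm U^+$ and $\mathrm S^+$ in the rule for $\psi$ by the class operators.

Let $\Psi$ be a finite subformula-closed set of formulas, in which shifts are written out with $\mathrm X$ and $\mathrm Y$. Then *BD-LTL[$\Psi$]* is BD-LTL with the members of $\Psi$ as additional atoms. Its formulas may use any further propositions and attributes.

### 2.3 Class automata and relays

A *class automaton* $\mathcal A$ over $\mathcal P_0,\mathcal V_0$ consists of a regular *base language* of letter sequences and a nondeterministic automaton with state set $Q$. The latter reads pairs of a letter and a subset of $\mathcal V_0$. On finite words it has final states. On $\omega$-words it has *accepting sets* of transitions, each of which must be visited infinitely often.

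The *trace* of a value $d$ lists, for each position, the letter and the set of attributes with value $d$. If the letter sequence of a word is in the base language, a *run* on that word is a choice of an accepting path on the trace of every $d\in\mathcal D$. Propositions and attributes outside $\mathcal P_0,\mathcal V_0$ are ignored by $\mathcal A$.

*BD-LTL[$\mathcal A$]* is BD-LTL with one atomic value formula for each transition. It says that the path of $d$ takes this transition at the current position. A model is a word together with a run.

Fix a word. A path is *idle* if it reads only empty attribute sets. For cuts $s\le t$, let $h(s,t)\subseteq Q\times Q$ be the set of pairs joined by an idle path over the positions in $(s,t]$. Thus $h(s,t)h(t,u)=h(s,u)$.

A *link* is a tuple $(s,p,t,q)$ with cuts $s\le t$ and states $p,q$. It *covers* the cuts in $[s,t]$, and it is *valid* if $(p,q)\in h(s,t)$. Suppose $x<y$ are consecutive occurrences of a value in any attributes of the word. In a run, the states of its path at the cuts $x$ and $y-1$ give a valid link $(x,p,y-1,q)$, called a *gap*. Gaps of different values count as different.

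A *chain* is a sequence of cuts $b_0<b_1<\cdots$ such that all $h(b_{i-1},b_i)$ equal the same relation $e=ee$. The intervals $(b_{i-1},b_i]$ are its *blocks*. Put

$$\overrightarrow h(s)=h(s,b_j)\,e\quad(b_j\ge s),\qquad \overleftarrow h(t)=e\,h(b_j,t)\quad(b_j\le t).$$

These relations do not depend on $j$, so they are unchanged in a subchain as long as they remain defined. Clearly,

$$h(s,t)=\overrightarrow h(s)\overleftarrow h(t)\quad\text{if $[s,t]$ contains two cuts of the chain.}\tag{1}$$

The *left type* of a link is $(p,\overrightarrow h(s))$ and its *right type* is $(q,\overleftarrow h(t))$. A valid link is *tight* if its types are defined and $(p,q)\notin\overrightarrow h(s)\overleftarrow h(t)$. Informally, a tight link cannot be stretched over further blocks. By (1), it covers at most one cut of the chain.

An *$N$-relay* in a run is a chain $b_0<\dots<b_{N+1}$ such that every cut in $[b_1,b_N]$ is covered by at least $N$ tight gaps. We call $\mathcal A$ *wild* if, for some finite attribute set, there are runs with $N$-relays for all $N$. Otherwise $\mathcal A$ is *tame*.

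### 2.4 Example: two kinds of deadlines

The formula $\theta_i=\neg z_i\,\mathrm U^+@a$ says that a client is served no later than the next deadline $z_i$. Consider an automaton that keeps track of $\theta_1$ and $\theta_2$, and a word in which $z_1$ and $z_2$ alternate at long distances.

A gap along which $\theta_1$ holds cannot be stretched over $z_1$, so it is tight. But $N$ such gaps can bridge each $z_2$, and likewise $N$ gaps with $\theta_2$ can bridge each $z_1$. If each team starts before the previous one finishes, we obtain a relay. With $\theta_1$ alone, no tight gap bridges $z_1$.

## 3 From Formulas to Automata

### 3.1 The tableau

Let $\Theta$ be a finite subformula-closed set of formulas without shifts, whose atoms may include transitions of a class automaton $\mathcal A$. Call $\theta=\rho\,\mathrm U^+\tau$ or $\theta=\rho\,\mathrm S^+\tau$ *proper* if it is not a position formula. We define a class automaton $\mathcal A\otimes\Theta$.

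- There is a new proposition $[\varphi]$ for every position formula in $\Theta$. The base language refines that of $\mathcal A$. It requires $[\mathrm C_{@a}\psi]$ to be false where $a$ is undefined, and every other $[\varphi]$ to be correct relative to its immediate subformulas.
- A state consists of a state of $\mathcal A$ and one bit for each proper $\theta$.
- A transition extends a transition of $\mathcal A$ by old and new bits. It gives a truth value to every formula of $\Theta$: position formulas and attribute tests are read from the input, a proper Until from its new bit, and a proper Since from its old bit. The other bit of $\theta$ must equal the value of $\tau\vee(\rho\wedge\theta)$. If $@a$ holds, then $[\mathrm C_{@a}\psi]$ must agree with $\psi$.
- The conditions of $\mathcal A$ on initial states and acceptance are kept. Since-bits start at $0$. On finite words, Until-bits end at $0$. On $\omega$-words, $\neg\theta\vee\tau$ must hold infinitely often for every proper Until.

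**Proposition 1** *A word with a run of $\mathcal A$ extends in exactly one way to a word with a run of $\mathcal A\otimes\Theta$. In that run all truth values are correct.*

**Proof.** The correct truth values give a run. Conversely, all truth values in a run are correct, by induction on formulas. For temporal operators this is the usual LTL tableau argument. For $\mathrm C_{@a}\psi$, use the path of the value of $a$. □

We write $\mathcal A_\Psi$ for $\mathcal A\otimes\Psi$ with the trivial one-state automaton $\mathcal A$. A transition of $\mathcal A_\Psi$ determines the truth values of $\Psi$, and it is determined by them and the input. Hence the satisfiability problems of BD-LTL[$\Psi$] and BD-LTL[$\mathcal A_\Psi$] reduce to each other by substitution of atoms.

### 3.2 Simple formulas

Let $\theta=\rho\,\mathrm U^+\tau$ or $\theta=\rho\,\mathrm S^+\tau$ be proper. In $\rho$ and $\tau$, replace by $\bot$ all tests $@a$ outside temporal operators and quantifiers. We call $\theta$ *simple* if the results are propositionally equivalent to Boolean combinations $\rho_0,\tau_0$ of position subformulas.

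At a position, a value has *verdict* $1$ if $\tau$ holds, verdict $0$ if neither $\rho$ nor $\tau$ holds, and no verdict otherwise. So $\rho\,\mathrm U^+\tau$ says that the next verdict exists and is $1$. A position is

- a *$1$-barrier* if $\tau_0$ holds,
- a *$0$-barrier* if $\neg\rho_0\wedge\neg\tau_0$ holds,
- a *$v$-trigger* if it is not a barrier and some value has verdict $v$ there.

A simple formula is *safe* if, for $v=0,1$, no model contains both a $v$-barrier and a $(1-v)$-trigger. Class operators are safe because they have no barriers. The formula $\mathrm X\,@a$ is safe because it has no triggers.

Suppose all proper formulas of $\Theta$ are simple. Then the components of $\mathcal A\otimes\Theta$ move independently on idle paths. So $h(s,t)$ is the direct product of the relation of $\mathcal A$ and relations $h_\theta(s,t)$ on single bits. In a run this product is nonempty, because unused values have paths. Hence a chain is a chain for every component, and a tight gap is tight for some component.

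**Lemma 1** *In this situation, consider a run on a word with $k$ attributes, a chain $b_0<\dots<b_{N+1}$, and a cut $c\in[b_1,b_N]$.*

*(a) If a $\theta$-tight gap $(s,p,t,q)$ covers $c$, then $\theta$ has a barrier in every block but none in $(s,t]$.*

*(b) If $\theta$ is safe, at most $k$ $\theta$-tight gaps cover $c$.*

**Proof.** By symmetry, let $\theta$ be an Until. The relation $h_\theta(s,t)$ is the identity if $(s,t]$ contains no barrier. It is $\{v\}\times\{0,1\}$ if the first barrier in $(s,t]$ is a $v$-barrier. So either all blocks contain barriers or none does. A tight gap covering $c$ lies inside the chain by (1), so in the second case there is no such gap.

In the first case, let $z$ be the first barrier after $s$, and let it be a $v$-barrier. Then $\overrightarrow h_\theta(s)\overleftarrow h_\theta(t)=\{v\}\times\{0,1\}$. Thus tightness means that the bit at $s$ is $1-v$, and validity then gives $z>t$. This proves (a).

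It also shows that $z$ is the first barrier after $c$. If $\theta$ is safe, the word has no $(1-v)$-trigger. So the value of the gap has verdict $1-v$ at $z$, and hence occurs at $z$. There are at most $k$ such values, and each has at most one gap covering $c$. □

## 4 The Border of Decidability

**Theorem 1** *Let $\Psi$ be a finite subformula-closed set of $\mathrm{LTL}_1^\downarrow$ formulas. The following holds on finite words and on $\omega$-words.*

*(a) If $\mathcal A_\Psi$ is tame, satisfiability for BD-LTL[$\Psi$] is Ackermann-complete.*

*(b) If $\mathcal A_\Psi$ is wild, it is undecidable.*

*(c) Given a set $\Psi$ without quantifiers $\mathrm C$, one can decide which case applies.*

The upper bound is proved in Sections 4.1 and 4.2, both lower bounds in Section 4.3, and part (c) in Section 4.4.

### 4.1 Runs without relays can be found

We use two known results.

**Factorization trees.** For a morphism into a monoid with $\mu$ elements, every nonempty finite word has a factorization tree of height at most $9\mu$ [19]. Its leaves are the letters. Every inner node has either two children, or children that all have the same idempotent image. By Ramsey's theorem, an $\omega$-word has such a tree of height at most $9\mu+2$, in which one node has infinitely many children. We apply this to $h$, with $\mu=2^{|Q|^2}$.

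**Nested zero tests.** Consider finite automata with ordered counters over $\mathbb N$. They may increment, decrement, and test whether the first $j$ counters are all zero. Reachability of a configuration is decidable [18], and it can be decided in Ackermannian time [13].

**Theorem 2** *There is an algorithm that, given a class automaton $\mathcal A$ and $N\ge1$, runs in Ackermannian time and answers*

- *yes, if $\mathcal A$ has a run without an $N$-relay on a word over $\mathcal P_0,\mathcal V_0$;*
- *no, if $\mathcal A$ has no run at all.*

**Proof.** A counter machine cannot remember which beginning of a gap belongs to which end. We will colour the gaps so that every pairing it might choose is valid.

A *skeleton* is a letter sequence from the base language with the following additions. At each position, the defined attributes are partitioned into *slots*. Each slot carries a transition that reads the letter and this slot. A slot at position $x$ with a transition from $q$ to $p$ has *entry* $(x-1,q)$ and *exit* $(x,p)$.

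A slot is *initial* if an idle path leads from an initial state at cut $0$ to its entry. It is *final* if an accepting idle path leads from its exit over the rest of the word. A *route* is a sequence of slots in which each exit forms a valid link with the next entry.

A *plan* is a skeleton that has an accepting idle path, together with

- sets of cuts $\emptyset=Z_0\subseteq Z_1\subseteq\dots\subseteq Z_K$,
- a colouring of some exits and entries, such that slots with uncoloured entry are initial and slots with uncoloured exit are final,
- for each colour, a set of cuts called its *gates*.

Every colour has a *level* in $[1,K]$ and is either *thick* or *thin*. An exit at $s$ and an entry at $t\ge s$ are *compatible* if they have the same colour, say of level $j$, and $[s,t]$ contains a gate of this colour but no cut of $Z_{j-1}$. A plan must satisfy two conditions.

(P1) Every compatible pair of a thick colour is a valid link.

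(P2) The exits and entries of a thin colour alternate, at cuts $s_1\le t_1<s_2\le t_2<\cdots$. The $i$-th exit and the $i$-th entry form a valid link.

For fixed $K$ and a fixed set of colours, all this is expressible in monadic second-order logic. So plans form an effectively regular language.

A *matching* is a bijection between coloured exits and coloured entries that pairs only compatible ones. All its pairs are valid, since for a thin colour it must pair $s_i$ with $t_i$. Hence it partitions the slots into routes. Each of them begins with an initial slot, and either ends with a final slot or is infinite.

The matching is *good* if each infinite route can be completed by idle paths to an accepting path. A good matching yields a word with a run: give every route its own value.

**Claim 1** *A run without an $N$-relay yields a plan with a good matching. The number $K$ and the number of colours are bounded by an elementary function of $|Q|$ and $N$.*

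The slots are the maximal sets of attributes with a common value, and the matching consists of the gaps. It remains to define the sets $Z_j$, the colours and the gates.

Take a factorization tree of height at most $H=9\mu+2$. The *borders* of a node are the cuts between its children. If a node has more than two children, their endpoints form a chain $b_0,b_1,\dots$. Divide this chain into *windows* $b_{i(N+1)},\dots,b_{(i+1)(N+1)}$. No complete window is an $N$-relay. So in each of them we can *select* a cut

$$c_i\in[b_{i(N+1)+1},\,b_{i(N+1)+N}]$$

that is covered by fewer than $N$ tight gaps. Each $[c_i,c_{i+1}]$ contains two cuts of the chain. An interval without selected cuts contains fewer than $2N+2$ borders of the node.

Let $Z_{2r+1}$ be $Z_{2r}$ together with the selected cuts of all nodes of depth $r$. Let $Z_{2r+2}$ be $Z_{2r+1}$ together with the borders of these nodes. Put $K=2H$. The level of a gap is the least $j$ such that it covers a cut of $Z_j$. A gap of level $2r+1$ or $2r+2$ lies in the interior of one node of depth $r$. Its types, its tightness, and the borders and selected cuts below refer to this node.

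The colour of a gap $g=(s,p,t,q)$ records its level $j$, the states $p,q$, which of the following cases applies, and the data listed there. Only Case 2 uses thin colours.

To check (P1), suppose the exit of $g$ is compatible with the entry of a gap $g'=(s',p,t',q)$. The union of $[s,t]$, $[s,t']$ and $[s',t']$ is an interval avoiding $Z_{j-1}$. So all three lie in the same node.

*Case 1: $j=2r+2$.* Let $b$ be the first border covered by $g$. Record $h(s,b)$, $h(b,t)$ and the index of $b$ modulo $2N+2$. The gates are the borders at depth $r$ with this residue. The union above contains no selected cut and therefore only one gate. So $g$, $g'$ and $[s,t']$ all use $b$, and $h(s,t')=h(s,b)h(b,t')=h(s,t)$.

*Case 2: $j=2r+1$ and $g$ is tight.* The gap covers some $c_i$, and by (1) it lies strictly inside the window of $c_i$. Number the tight gaps covering $c_i$ with numbers below $N$, and record the number of $g$. All cuts are gates. Gaps of one colour lie strictly inside different windows of depth $r$, so (P2) holds.

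*Case 3: $j=2r+1$, and $g$ is not tight and covers at least two selected cuts.* Record both types and the parity of $i$, where $c_i$ is the first of these cuts. The gates are the selected cuts at depth $r$ of the other parity. Then $[s,t']$ contains two selected cuts. By (1),

$$h(s,t')=\overrightarrow h(s)\overleftarrow h(t')=\overrightarrow h(s)\overleftarrow h(t)\ni(p,q).$$

*Case 4: $j=2r+1$, and $g$ is not tight and covers exactly one selected cut $c$.* Record both types, $h(s,c)$ and $h(c,t)$. The gates are all selected cuts at depth $r$. If $[s,t']$ contains two of them, argue as in Case 3. If it contains just one, this is the selected cut of both $g$ and $g'$, and we argue as in Case 1.

In each case $g$ covers a gate of its own colour. This proves Claim 1.

**Claim 2** *The existence of a plan with a good matching reduces to reachability with nested zero tests.*

The machine guesses a plan while running an automaton $\mathcal B$ for the language of plans. It has counters $\kappa^-$ and $\kappa^+$ for each colour $\kappa$, whose units we call tokens. At position $x$ it does the following.

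1. It consumes a token of $\kappa^+$ for each slot whose entry has colour $\kappa$.
2. It produces a token in $\kappa^-$ for each slot whose exit has colour $\kappa$.
3. If cut $x$ is a gate of $\kappa$, it moves any number of tokens from $\kappa^-$ to $\kappa^+$.
4. If $x\in Z_{j-1}$, it tests the counters of all levels $\ge j$ for zero.

The tests are nested when the counters are ordered by decreasing level. Matchings correspond to computations in which every token is eventually consumed. On finite words it therefore suffices to reach a final state of $\mathcal B$ with all counters zero.

On $\omega$-words, $\mathcal B$ is a Büchi automaton. Consider a computation on a finite sequence $\alpha\beta$ with $\beta$ nonempty. Let $\mathbf v$ and $\mathbf v'$ be the counter vectors after $\alpha$ and after $\alpha\beta$. We call the computation a *lasso* if the following holds.

(L1) On $\beta$, the automaton $\mathcal B$ makes a loop through an accepting state.

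(L2) $\mathbf v\le\mathbf v'$, both have the same support $S$, and no counter of $S$ is tested during $\beta$.

(L3) For every counter in $S$, one of its tokens after $\alpha$ is *followed*. This means that it is consumed at a slot of $\beta$, the token produced there is consumed at a further slot, and so on. Still within $\beta$, either a slot produces no token, or the slots so far can be joined by idle paths so that all accepting sets are visited.

A good matching gives a lasso. Indeed, consider its infinite computation, and let $J$ be the set of counters tested infinitely often. As tests are nested, all of $J$ is zero at infinitely many cuts. We may take these cuts after the last test of any other counter. By Dickson's lemma, infinitely many of them have the same state of $\mathcal B$, the same support, and nondecreasing counter vectors. Let $\alpha$ end at the first of these and $\beta$ at a sufficiently late one.

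Conversely, a lasso gives a computation on the plan $\alpha\beta^\omega$, because surplus tokens lie in untested counters. When a copy of $\beta$ begins, every unfinished route owns one token, in a counter of $S$. Tokens of one counter are interchangeable, so we can let any chosen route own a followed token. Keep the unfinished routes in a queue. In each copy of $\beta$, serve the first one in this way and move it to the back. Then every token is consumed, and every infinite route is served infinitely often. So the matching is good.

To find a lasso, the machine maintains untested copies of its counters during $\alpha$. It then freezes the copies, guesses $S$, and takes one token from each counter of $S$ into its finite control. There it follows these tokens during $\beta$, subject to the same gates and tests. Finally it decrements each counter of $S$ together with its copy any number of times, and then decrements the counters of $S$ freely. Reaching zero everywhere verifies the conditions on $\mathbf v$ and $\mathbf v'$. The other conditions need only finite control. This proves Claim 2.

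The whole construction is primitive recursive, so the theorem follows from [13]. □

### 4.2 Tame extensions are decidable

We first show that two additional attributes suffice to witness wildness.

**Lemma 2** *If $\mathcal A$ has a $4kN$-relay on a word with $k$ attributes, then it has an $N$-relay on a word over $\mathcal V_0$ and two new attributes.*

**Proof.** View the tight gaps as intervals of cuts. At most $k$ of them have a given left end, and at most $k$ have a given right end.

From the inclusion-maximal intervals choose a minimal cover of $[b_1,b_N]$. Its members have distinct left ends and distinct right ends, and they cover no cut more than twice. Discard every interval that has the same left end or the same right end as a chosen one. Such an interval is contained in the chosen one, so every cut loses at most $4k$ intervals. Hence we can carry out $N$ such rounds.

Now delete all attributes outside $\mathcal V_0$. For each chosen gap, between positions $x<y$, write its value into the first new attribute at $x$ and into the second at $y$. The run is unaffected, and the chosen gaps remain tight gaps. □

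**Theorem 3** *Let $\mathcal A$ be tame. Satisfiability is decidable in Ackermannian time for formulas with transitions of $\mathcal A$ as atoms whose proper subformulas are simple and safe. This includes BD-LTL[$\mathcal A$].*

**Proof.** We first remove shifts. Let $D$ bound their absolute values. For each attribute $a$ take attributes $a^j$ with $|j|\le D$, where $a^0=a$. Require that $a^j$ at any position agrees with $a^{j+1}$ at the next one, in definedness and in value. This needs only the safe formulas $\mathrm X\,@a^{j+1}$. Now $\mathrm C^\delta_{@a}\psi$ is equivalent to $\mathrm X^\delta\mathrm C_{@a^\delta}\psi$, where $\mathrm X^{-1}=\mathrm Y$. The class operators continue to refer to the original attributes.

Let $\varphi$ be the resulting formula and $\Theta$ its set of subformulas, $m$ of which are proper. Then $\varphi$ is satisfiable if and only if $\mathcal A\otimes\Theta$ has a run with $[\varphi]$ at position $1$. We add this condition to the base language. Let $k$ be the number of attributes of this automaton.

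By tameness and Lemma 2, there is a constant $N_0$, depending only on $\mathcal A$, such that $\mathcal A$ has no $4kN_0$-relay on words with $k$ attributes. By Lemma 1(b), $\mathcal A\otimes\Theta$ has no $(4kN_0+km)$-relay. Theorem 2 applies. □

### 4.3 Wild extensions are undecidable

Two kinds of conditions can be enforced in BD-LTL with auxiliary symbols. First, any regular condition on letters can be enforced by writing a run of an automaton into new propositions.

Second, let each position carry an integer $n\in[-r,r]$, nonzero only finitely often. We can enforce that all prefix sums are nonnegative and the total is zero. Take $r$ new attributes, and require that a position with number $n$ defines exactly $|n|$ of them, with distinct values. Each such value must occur at exactly two positions, both times in these attributes, first with a positive and then with a negative number.

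In particular, BD-LTL encodes reachability in vector addition systems, as noted in [15]. That problem is Ackermann-hard [8, 16], which completes the proof of Theorem 1(a).

**Theorem 4** *If $\mathcal A$ is wild, satisfiability for BD-LTL[$\mathcal A$] is undecidable.*

**Proof.** It is undecidable whether a two-counter machine can reach its final state, starting and ending with empty counters [17]. Let the attribute set $\mathcal V$ witness wildness. Our formula expresses four conditions.

(U1) There are marked cuts $b_0<\dots<b_{\ell+1}$ that form a chain. The positions $b_1,\dots,b_\ell$ carry instructions that lead from the initial to the final control state.

(U2) Two finite sets $\Gamma_1,\Gamma_2$ of tight gaps are marked at both ends. These ends belong to occurrences in attributes of $\mathcal V$.

(U3) If the instruction at $b_m$ is a zero test of counter $i$, no gap of $\Gamma_i$ begins in $(b_{m-1},b_m]$.

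(U4) Let $n_i(t)$ be the total effect on counter $i$ of the instructions up to cut $t$. Let $\gamma_i(t)$ be the number of gaps of $\Gamma_i$ covering $t$. Then $0\le n_i(t)\le\gamma_i(t)$ for all $t$.

Conditions (U1) and (U3) are regular. For (U2), the marks of an occurrence are attached to the least attribute of $\mathcal V$ holding its value. The relations $\overrightarrow h$ and $\overleftarrow h$ are written into propositions, whose correctness is a regular condition. The states are given by transition atoms. So $\mathrm X^=$ and $\mathrm Y^=$ can check that marks occur at both ends of a gap and that the gap is tight. Condition (U4) is a prefix-sum condition on $n_i$ and on $\gamma_i-n_i$, which change by at most $|\mathcal V|+1$ per position.

Suppose the formula has a model. A tight gap covering $b_m$ must begin in $(b_{m-1},b_m]$. So at a zero test of counter $i$ we have $\gamma_i(b_m)=0$ by (U3), and $n_i(b_m)=0$ by (U4). By (U4) the counters are also nonnegative and end at zero. Hence the instructions form a correct computation.

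Conversely, take a computation with $\ell$ steps and write it on an $\ell$-relay. Let $\Gamma_i$ consist of all tight gaps that meet $[b_1,b_\ell]$ and are not forbidden by (U3). A gap forbidden by a test at $b_m$ lies within $(b_{m-1},b_{m+1})$, where $n_i$ is zero. So at every cut with $n_i(t)>0$ we have $\gamma_i(t)\ge\ell\ge n_i(t)$. Filling the auxiliary attributes with unused values gives a model. □

### 4.4 Tameness is decidable

Call $\mathcal A$ *total* if every trace whose letter sequence is in the base language has an accepting path. If $\Psi$ has no quantifiers, $\mathcal A_\Psi$ is total. So the next theorem gives Theorem 1(c).

We use cost monadic logic, which is monadic second-order logic with positively occurring atoms $|X|\le W$. Given a sentence, it is decidable whether one number $W$ makes it true on all finite words [6].

**Theorem 5** *It is decidable whether a given total class automaton is tame.*

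**Proof.** By Lemma 2 we may fix the attribute set and regard it as that of $\mathcal A$. We begin with finite words.

A *partial run* is a family of disjoint routes in a skeleton, each leading from an initial to a final slot. Its gaps are the links between consecutive slots. By totality, it extends to a run if every other slot gets a fresh value. So we must decide the following property. We do so without further use of totality.

(R) For every $N$, some partial run has an $N$-relay.

A *bundle of width $W$* is a pair $(X,Y)$ of nonempty sets of slots such that

- every exit of $X$ forms a valid link with every entry of $Y$,
- at least $W$ disjoint routes lead from initial slots to $X$,
- at least $W$ disjoint routes lead from $Y$ to final slots.

A bundle covers a cut if all its links do, and it is tight if all its links are. We will show that (R) is equivalent to the following property.

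(B) For every $W$, some skeleton has a chain $b_0<\dots<b_{n+1}$ with $n\ge W$ such that each cut of $[b_1,b_n]$ is covered by a tight bundle of width $W$.

By Menger's theorem, there are fewer than $W$ disjoint routes between two sets of slots if and only if some set of fewer than $W$ slots meets all such routes. So the negation of (B) says that, for some $W$, a sentence of cost monadic logic holds on all skeletons. This is decidable.

To see that (R) implies (B), sort the tight gaps covering a cut by their two types and by the state of a witnessing idle path at that cut. Each class gives a tight bundle, and the number of classes is bounded.

For the converse we first bound the number of bundles needed. Fix $N\ge2$.

**Claim 3** *For every $H$ there is a number $G$ such that the following holds for all $W$. Let $I$ be an interval with a factorization tree of height at most $H$. Let $B$ be a chain such that each cut of $I$ is covered by a $B$-tight bundle of width $W$. Then one of the following holds.*

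*(i) At most $G$ $B$-tight bundles of width $W/G$ cover $I$.*

*(ii) For some chain $b_0<\dots<b_{N+1}$ in $I$, at most $G$ bundles of width $W/G$, tight for this chain, cover $[b_1,b_N]$.*

We use induction on $H$. Leaves and binary roots are immediate. Otherwise the children of the root give a chain $F$, which we divide into windows as in Claim 1. Let $R=|Q|\mu^2$. This bounds the number of joint left types for $B$ and $F$, and likewise the number of joint right types.

Suppose that, in some complete window, every cut from its second to its last but one chain cut is covered by an $F$-tight bundle of width $W/R$. Apply the induction hypothesis, with the chain $F$, to the $N-1$ children between these two cuts. This gives (ii).

Otherwise the $i$-th complete window has, for each $i$, a cut $c_i$ in this range that is covered by no such bundle. Take a $B$-tight bundle of width $W$ covering $c_i$. By the pigeonhole principle it has a subbundle $(X_i,Y_i)$ of width $W/R$ with a single joint left type and a single joint right type. This subbundle is not $F$-tight, so none of its links is.

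If $i\le j$ have the same types, then $(X_i,Y_j)$ is again a bundle, by (1) applied to $F$. It is $B$-tight, has width $W/R$, and covers $[c_i,c_j]$. For each of the at most $R^2$ combinations of types, take this bundle for the least $i$ and the greatest $j$.

An interval $[c_i,c_{i+1}]$ is then covered unless $i$ is the greatest index with its types. So the uncovered cuts of $I$ lie in at most $(R^2+2)(2N+2)$ children. The induction hypothesis for these children, with the chain $B$, gives (i) or (ii). This proves Claim 3.

Now assume (B). Let $G$ belong to $H=9\mu$, take $W=NG^2$, and apply Claim 3 to $[b_1,b_N]$. In either case we obtain a chain of $N+2$ cuts whose inner range is covered by at most $G$ tight bundles of width $NG$.

Form an acyclic network whose vertices are the slots, each with capacity $1$. It has edges for valid links, from a source to the initial slots, and from the final slots to a sink. For each of our bundles $(X,Y)$, add a hub with edges from $X$ and to $Y$.

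Each bundle gives a flow of $NG$ through its hub. The average of these flows respects the capacities and sends at least $N$ through every hub. By the integrality theorem for flows with lower and upper bounds, some integral flow does the same. It decomposes into a partial run with an $N$-relay. So (B) implies (R).

For $\omega$-words, define a class automaton $\mathcal A'$ on finite words $\alpha\beta$ in which the nonempty suffix $\beta$ is marked. On $\alpha$ it behaves like $\mathcal A$. On $\beta$ it checks in addition that the path is a loop through all accepting sets. Its base language makes the same check for a Büchi automaton for the base language of $\mathcal A$.

A relay of $\mathcal A$ involves finitely many values. We can choose two cuts after it between which their paths and the Büchi automaton all make such loops. This gives a partial run of $\mathcal A'$ with the relay inside $\alpha$. Conversely, such a partial run unrolls to $\alpha\beta^\omega$, and it extends to a run of $\mathcal A$ by totality.

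So it suffices to decide (R) for $\mathcal A'$, with chains restricted to $\alpha$. The argument above allows this restriction, since the chain in Claim 3(ii) lies in $I$. □

## 5 Extended Navigation

### 5.1 Which Until operators are decidable

The operator of [15] is $\rho\,\mathrm U^\delta_{@a}\tau=\mathrm C^\delta_{@a}(\rho\,\mathrm U\,\tau)$, and its past counterpart is $\mathrm S^\delta_{@a}$. (If $a$ is undefined, [15] evaluates the operator with a dummy value. That case needs only position formulas and the tests $\mathrm{has}$.)

A *shape* is a pair $(\rho,\tau)$ of Boolean combinations of propositions and of positive and negative attribute tests. Its *instances* arise by substituting position formulas for propositions and attributes for attributes. With $\rho_0,\tau_0$ as in Section 3.2, a shape is *critical* if one of the following holds.

(C1) Each of $\tau_0$ and $\rho_0\wedge\neg\tau_0\wedge\neg\rho\wedge\neg\tau$ is satisfiable.

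(C2) Each of $\neg\rho_0\wedge\neg\tau_0$ and $\rho_0\wedge\neg\tau_0\wedge\tau$ is satisfiable.

These formulas speak about a single position, so the test is propositional.

**Theorem 6** *Extend BD-LTL by the operators $\mathrm U^\delta_{@a}$ for all instances of some set of shapes, and by $\mathrm S^\delta_{@a}$ for all instances of another set, with arbitrary nesting. On finite words and on $\omega$-words, satisfiability is Ackermann-complete if none of the shapes is critical, and undecidable otherwise.*

**Proof.** Condition (C1) says that a $1$-barrier and a $0$-trigger exist, and (C2) says that a $0$-barrier and a $1$-trigger exist. So instances of non-critical shapes are safe, and Theorem 3 applies with the trivial automaton. Hardness is inherited from BD-LTL.

For the converse we adapt the reduction of [15, Theorem 6]. Fix a $v$-barrier and a $(1-v)$-trigger of a critical Until shape. Take two copies $(\rho_i,\tau_i)$ of the shape over disjoint propositions and attributes, and a further attribute $a$. Let $a_i$ be an attribute of copy $i$ that holds a value with verdict $1-v$ at the trigger.

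Encode a computation of a two-counter machine with one position per instruction. BD-LTL can express that the control states are consistent, and it can require the following.

- In copy $i$, zero tests of counter $i$ look like the barrier, and all other instructions look like the trigger. That is, they have the same propositions, defined attributes and equalities.
- The increments of counter $i$ are in bijection with later decrements of counter $i$. The $a$-value of an increment is the $a_i$-value of its decrement.
- Apart from this, different positions share no values. No other attribute has the value of $a$ at the same position.

Consider the $a$-value of an increment of counter $i$. From there on, its first verdict in copy $i$ comes at the next zero test of counter $i$ or at the matching decrement, whichever is earlier. It is $v$ in the first case and $1-v$ in the second. We require that $\rho_i\,\mathrm U_{@a}\tau_i$ has truth value $1-v$ at all increments of counter $i$. This says exactly that all zero tests are correct.

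For Since, exchange the roles of increments and decrements. □

A shape has no triggers if $\tau$ implies $\tau_0$ and $\rho_0$ implies $\rho$. This covers XD-LTL, which is therefore decidable on $\omega$-words as well. It also covers the targets $\varphi\wedge\overline{@a_1}\wedge\dots\wedge\overline{@a_n}$ for every $n$, where [15] handles $n=1$. The intermediate formula may be any positive combination of position formulas, equality tests, and intermediate formulas of XD-LTL.

XD-LTL allows $\rho=(@a\wedge p_1)\vee(\overline{@a}\wedge p_2)$ with $\tau=\overline{@a}\wedge p_3$ only if the formula substituted for $p_2$ implies the one substituted for $p_1$. The unrestricted shape satisfies (C1), so dropping this condition gives an undecidable logic.

### 5.2 Critical operators with nested barriers are decidable

The *barrier formula* of an instance $(\rho,\tau)$ is $\tau_0\vee\neg\rho_0$.

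**Theorem 7** *Consider BD-LTL with $\mathrm U^\delta_{@a}$ and $\mathrm S^\delta_{@a}$ of all shapes. Restrict to formulas in which the barrier formulas of the instances of critical shapes are linearly ordered by propositional implication. Satisfiability is Ackermann-complete, on finite words and on $\omega$-words.*

**Proof.** Translate the formula as in Theorem 3, with trivial $\mathcal A$, $k$ attributes and $m$ proper subformulas. Let $N=km+2$, and consider a chain $b_0<\dots<b_{N+1}$ in a run.

If no unsafe formula has a barrier in $(b_1,b_2]$, then by Lemma 1 at most $km$ tight gaps cover $b_1$. Otherwise, among the unsafe formulas with a barrier there, take one with the strongest barrier formula. Let $z\in(b_1,b_2]$ be one of its barriers. Then $z$ is a barrier of all these formulas.

By Lemma 1(a), a gap that covers cut $z$ and is tight for an unsafe formula must begin at $z$. There are at most $k$ such gaps. With Lemma 1(b), at most $km$ tight gaps cover $z$. So there is no $N$-relay, and Theorem 2 applies. □

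The undecidability proof in [15, Theorem 6] uses two critical subformulas. By Theorem 7, one does not suffice.

### 5.3 Regular tests on gaps

For a finite monoid $M$, let $\mathcal A_M$ read words with one attribute whose positions are labelled by elements of $M$. Its state set is $M$, it starts in $1$, and all its paths are accepting. It returns to $1$ at each occurrence of its value and multiplies by the label elsewhere. Thus BD-LTL[$\mathcal A_M$] can test the product of the labels between consecutive occurrences of a value.

Write $x\mathrel{\mathcal J}y$ if $MxM=MyM$.

**Proposition 2** *$\mathcal A_M$ is tame if and only if $xy\mathrel{\mathcal J}x$ or $xy\mathrel{\mathcal J}y$ for all $x,y\in M$.*

**Proof.** We identify $h(s,t)$ with the product of the labels in $(s,t]$.

Assume the condition, and consider a chain with idempotent $e$. By induction on its length, the block $(b_1,b_2]$ has a position with a label $z\mathrel{\mathcal J}e$. Write $e=uzu'$ accordingly. The element $f=zu'eu$ is idempotent, and $ufzu'=e$. So $f\in zM$ and $f\mathrel{\mathcal J}z$. In a finite monoid this implies $z\in fM$, and hence $zu'euz=z$.

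It follows that $\overrightarrow h(s)\overleftarrow h(t)=h(s,t)$ whenever $(s,t]$ contains this position. So on a word with $k$ attributes, at most $k$ tight gaps cover the cut after it.

Conversely, suppose that $MxyM$ contains neither $x$ nor $y$. Choose $n$ such that $(xy)^n$ is idempotent, and take a chain whose blocks are labelled $(1^{2N}x\,1^{2N}y)^n$. Bridge each inner $x$ and $y$ by $N$ fresh values. They occur in the first half of the preceding stretch of $1$s and in the second half of the following one.

These gaps lead from state $1$ to $x$ or $y$. They are tight because $\overrightarrow h(s)\overleftarrow h(t)\in MxyM$. They cover every inner cut at least $N$ times. □

For aperiodic $M$, the condition says that $M$ is idempotent and its ideals are linearly ordered. These are the linear bands of [12]. The condition also admits all groups, where the product of a factor is determined by the products of two prefixes. For this reason the necessity of idempotence stated in [12] has to be read for aperiodic monoids.

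## 6 Conclusion

Relays are the only source of undecidability for extensions of BD-LTL by finite subformula-closed sets of one-register formulas. We leave two questions open.

First, the classification holds for sets $\Psi$ with nested quantifiers, but our algorithm for deciding tameness does not cover them. Second, our undecidability proofs use auxiliary attributes. The decidability results remain valid on words with a single attribute, but further extensions may be decidable there.
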